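# Sheaves with Arbitrary Coefficients and Local Thomason Model Structures

Claude

*Autonomous unpublished manuscript*

Thomason's solution of Grothendieck's problem on functor categories, published by Weibel in [W], needs no generators or small objects in the category of coefficients. For sheaves, the general constructions do impose smallness or exactness conditions. This is so for model structures [J], [Bar], for Godement resolutions [RR], and even for associated sheaves with values in an ordinary category [Gr], [FK]. In this paper we determine exactly the sites over which no such condition is needed. There are two answers.

* **Arbitrary coefficients.** Hypersheafification exists with values in every complete and cocomplete $\infty$-category if and only if every object of the topos has a cover which refines all of its covers (4.2). For a subcanonical site, this is also the exact condition for Thomason's global structure to have a local version (5.2). It fails on every non-discrete $T_1$ space, and then already some ordinary complete and cocomplete category has a category of sheaves which is not cocomplete.
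* **Stable coefficients.** Sheafification always exists if and only if the identity functor on sheaves of spectra is built by colimits and extensions from functors which factor through spectra (6.3). For a Tychonoff space, this says that every nonempty closed subspace is locally compact at some point (7.2). It holds for finite-dimensional CW complexes and fails for $\mathbb Q$ and $\mathbb{CP}^\infty$.

Both answers rest on one criterion, valid for any set of limit conditions (sections 1–3). It settles the continuous functor problem of [FK] in the form where the coefficients are arbitrary. Sections 4 and 5 treat unstable coefficients, and sections 6 and 7 stable ones. The stable results are stated for $\infty$-categories; no model structure is claimed there.

The closest earlier result I know is Volpe's: sheafification exists for all complete and cocomplete stable coefficients on a locally compact Hausdorff space [V]. Sites with smallest covering sieves were studied for sheaves of sets by Kelly and Lawvere [KL]. The construction of §2 was suggested by lower bounded lattices [FJN] and by Joyal's free bicomplete categories [Jo], although neither theory is used.

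## §1 Sheaves and Cosheaves

We fix a universe and use the language of [HTT] and [HA]. *Bicomplete* means locally small, with all small limits and colimits. A functor is *cocontinuous* if it preserves small colimits, and $\mathrm{Fun}^L$ denotes the category of such functors.

**Setting 1.1.** Let $\mathcal V$ be the category of sets, of spaces, or of spectra. Let $S$ be a small $\infty$-category (an ordinary one if $\mathcal V$ is sets), and put $P=\mathrm{Fun}(S^{op},\mathcal V)$. Let $D\subset P$ be the reflective subcategory obtained by inverting a set of maps, closed under shifts if $\mathcal V$ is spectra.

We call the objects of $D$ *sheaves*, and the reflection $L\colon P\to D$ *sheafification*. We write $j\colon S\to D$ for the sheafified Yoneda functor. A *coefficient category* is a bicomplete $\infty$-category, required to be ordinary if $\mathcal V$ is sets and stable if $\mathcal V$ is spectra.

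If $\mathcal C$ is a coefficient category, every $F\colon S\to\mathcal C$ has a unique cocontinuous extension to $P$. We write it as $x\mapsto x\otimes F$.

**Definition 1.2.** We call $F$ a *cosheaf* if this extension factors through $L$. A *cosheafification* of $F$ is a terminal object among the cosheaves over $F$. A *$\mathcal C$-valued sheaf* is a functor $S^{op}\to\mathcal C$ which is a cosheaf with values in $\mathcal C^{op}$. These form a category $\mathrm{Sh}(\mathcal C)$.

Restriction along $j$ identifies $\mathrm{Fun}^L(D,\mathcal C)$ with the full subcategory of cosheaves [HTT, 5.1.5.6, 5.5.4.20], which is closed under colimits. The opposite of a coefficient category is again one. So a statement about sheaves for all $\mathcal C$ is equivalent to its dual about cosheaves, and we give most proofs for cosheaves.

**Examples 1.3.** Let $S$ be a site, with topos $\mathcal X$.

(a) If $\mathcal V$ is sets and $D=\mathcal X$, we get the usual sheaves with values in a category.

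(b) If $\mathcal V$ is spaces, we take for $D$ the hypercomplete $\infty$-topos presented by the Joyal–Jardine model structure. It depends only on $\mathcal X$ [J]. We then speak of *hypersheaves*. For ordinary $\mathcal C$ these are the sheaves of (a).

(c) If $\mathcal V$ is spectra, we may take sheaves or hypersheaves of spectra on $S$. More generally, every presentable stable $\infty$-category occurs as some $D$ [HA, 1.4.4.9].

**Lemma 1.4.** *Let $\pi$ be a cocontinuous functor between coefficient categories which has a left adjoint $\lambda$. If $G\to F$ is a cosheafification, so is $\pi G\to\pi F$.*

*Proof:* Both functors preserve cosheaves, and for a cosheaf $H$ we have
$$\mathrm{Map}(H,\pi G)\simeq\mathrm{Map}(\lambda H,G)\simeq\mathrm{Map}(\lambda H,F)\simeq\mathrm{Map}(H,\pi F).\qquad\square$$

**Lemma 1.5.** *Suppose that each $F\colon S\to\mathcal C$ receives a map from a cosheaf through which every map from a cosheaf to $F$ factors, up to homotopy. Then each $F$ has a cosheafification.*

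*Proof:* A cocontinuous functor from a cocomplete locally small $\infty$-category to a locally small one has a right adjoint if it satisfies the solution set condition [NRS, 3.2.5]. Apply this to the inclusion of the cosheaves. $\square$

## §2 Ladders

We now construct a coefficient category over $D$ whose limits and colimits lift those of $D$, but in which sheafification takes place one step at a time.

An ordinal is *even* if it is $\lambda+2n$ with $\lambda$ zero or a limit, and *odd* otherwise. A *chain* is a functor $x$ from the ordered class of small ordinals to $P$. We write $x_{<\beta}$ for $\mathrm{colim}_{\gamma<\beta}\,x_\gamma$.

Chains and their maps can be built by recursion. To extend a chain defined below $\beta$ is to give a map $x_{<\beta}\to x_\beta$. The space of extensions to $\beta$ of a map $x\to y$ defined below $\beta$ is
$$\mathrm{Map}_{x_{<\beta}/}(x_\beta,y_\beta).\tag{$*$}$$

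**Definition 2.1.** A *ladder* is an eventually constant chain $x$ such that $x_{<\beta}\to x_\beta$ is a sheafification for every even $\beta$. No condition is imposed at odd $\beta$. Let $\mathcal E$ be the full subcategory of ladders. The eventual value of a ladder is a sheaf, and this defines a functor
$$\Psi\colon\mathcal E\to D.$$

If $x$ is a ladder, $\beta$ is even and $y_\beta$ is a sheaf, then $(*)$ is contractible.

**Proposition 2.2.** *The category $\mathcal E$ is a coefficient category. The functor $\Psi$ preserves small limits and colimits, and each functor $x\mapsto Lx_\beta$ from $\mathcal E$ to $D$ is cocontinuous. If $x=\mathrm{colim}\,x^i$ in $\mathcal E$ and $\beta$ is odd, the following square is a pushout in $P$:*
$$\begin{array}{ccc}\mathrm{colim}_i\,x^i_{\beta-1}&\longrightarrow&\mathrm{colim}_i\,x^i_\beta\\ \downarrow&&\downarrow\\ x_{\beta-1}&\longrightarrow&x_\beta .\end{array}\tag{2.2.1}$$

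*Proof:* If $x$ is constant from $\beta$ on, then $(*)$ is contractible beyond $\beta$. Hence $\mathcal E$ is locally small.

*Colimits.* Given a small diagram of ladders $x^i$, we construct a chain $x$ and a cocone by recursion. At even $\beta$ put $x_\beta=Lx_{<\beta}$; the cocone extends uniquely. At odd $\beta$ define $x_\beta$ by the pushout (2.2.1).

If all the $x^i$ are constant from an even ordinal on, then so is $x$. Thus $x$ is a ladder. For a ladder $y$, the space $(*)$ for $x$ is the limit of the spaces $(*)$ for the $x^i$. Indeed, at even $\beta$ they are all contractible, and at odd $\beta$ this is the universal property of the pushout. By induction, $\mathrm{Map}(x,y)\simeq\lim\mathrm{Map}(x^i,y)$.

We also see by induction that $Lx_\beta$ is the colimit in $D$ of the $Lx^i_\beta$. At even $\beta$ we interchange two colimits. At odd $\beta$, the functor $L$ inverts the left vertical map of (2.2.1), hence also the right one. Taking $\beta$ large shows that $\Psi$ is cocontinuous.

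*Limits.* Let $y$ be the pointwise limit of the $x^i$. It is eventually constant, and $y_\beta$ is a sheaf for even $\beta$. Define $x\to y$ by recursion. At odd $\beta$ put $x_\beta=y_\beta$. At even $\beta$ put $x_\beta=Lx_{<\beta}$, with its unique compatible map to $y_\beta$.

Then $x_\beta\to y_\beta$ is an equivalence for all large $\beta$. So $x$ is a ladder and $\Psi x\simeq\lim\Psi x^i$. For a ladder $x'$, the spaces $(*)$ for maps $x'\to x$ and $x'\to y$ agree at odd $\beta$ and are contractible at even $\beta$. Hence $x$ is the limit in $\mathcal E$.

Finally, $\mathcal E$ is ordinary if $\mathcal V$ is sets. If $\mathcal V$ is spectra, the ladders form a stable subcategory of the chains, because $L$ is exact. $\square$

Let $\emptyset$ denote the initial sheaf. For a sheaf $z$, we write $\tilde z$ for the ladder $(\emptyset,z,z,\dots)$. The functor $z\mapsto\tilde z$ is a section of $\Psi$ and preserves the initial object. In general it is not cocontinuous.

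## §3 The Test Categories

**Definition 3.1.** An object of $\mathcal T$ is a ladder $x$ together with a map $u_\beta\colon\Psi x\to d_\beta$ in $D$ for each small ordinal $\beta$, such that $u_\beta$ is an equivalence for all sufficiently large $\beta$. A morphism is a map of ladders together with compatible maps of the $d_\beta$.

The components of a morphism at large $\beta$ are determined by the map of ladders, so $\mathcal T$ is locally small. Since $\Psi$ preserves limits and colimits, $\mathcal T$ is a coefficient category, with limits and colimits computed componentwise.

For $z$ in $D$, let $\hat z\in\mathcal T$ consist of $\tilde z$ with every $u_\beta$ the identity of $z$. The functor $z\mapsto\hat z$ preserves the initial object, and it is exact in the stable case. The *test functor* $F_0\colon S\to\mathcal T$ sends $s$ to $\widehat{js}$.

**Definition 3.2.** Let $D^{\mathbb N}$ be the category of sequences $d_0\to d_1\to\cdots$ in $D$, and define $\Gamma\colon D^{\mathbb N}\to\mathcal T$ by $\Gamma d=\widehat{\mathrm{colim}\,d}$. Let $\mathcal T'$ be the comma category of triples $(d,\,t,\,\Gamma d\to t)$.

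This too is a coefficient category. Limits are componentwise. The colimit of the $(d^i,t^i)$ consists of $d=\mathrm{colim}\,d^i$ and the pushout of
$$\Gamma d\longleftarrow\mathrm{colim}\,\Gamma d^i\longrightarrow\mathrm{colim}\,t^i.$$

**Theorem 3.3.** *In Setting 1.1, the following are equivalent.*

(a) *For every coefficient category $\mathcal C$, the subcategory $\mathrm{Sh}(\mathcal C)$ of $\mathrm{Fun}(S^{op},\mathcal C)$ is reflective.*

(b) *For every coefficient category $\mathcal C$, the category $\mathrm{Sh}(\mathcal C)$ is cocomplete.*

(c) *The test functor $F_0$ has a cosheafification.*

(d) *There is a cocontinuous functor $G\colon D\to\mathcal E$ with $\Psi G\simeq\mathrm{id}_D$.*

*Proof:* Clearly (a) implies (b).

*(b) implies (c).* By duality, cosheaves with values in $\mathcal T'$ have limits. The projection $\pi\colon\mathcal T'\to D^{\mathbb N}$ is cocontinuous, with left adjoint $\lambda d=(d,\Gamma d)$. Since $\Gamma$ preserves the initial object, the functor $\iota t=(\emptyset,t)$ is fully faithful and left adjoint to the other projection.

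Let $\kappa_n z$ be the sequence which is $\emptyset$ before the $n$th place and constant at $z$ from there on. Then
$$K_n=\lambda\kappa_n\colon\ z\longmapsto(\kappa_nz,\hat z)$$
is a cosheaf. The pointwise limit on $S$ of the tower $\cdots\to K_1\to K_0$ is $\iota F_0$. Its limit $K$ among cosheaves is therefore a cosheafification of $\iota F_0$.

By Lemma 1.4, $\pi K$ is a cosheafification of the constant functor $\emptyset$, which is already a cosheaf. Hence $\pi K\simeq\emptyset$, and $K\simeq\iota K'$ for some $K'$. As $\iota$ is fully faithful and cocontinuous, $K'$ is a cosheafification of $F_0$.

*(c) implies (d).* Let $K'$ be a cosheafification of $F_0$, and let $G$ be its ladder component, which is a cosheaf. The projection $\pi_\beta\colon\mathcal T\to D$ onto $d_\beta$ is cocontinuous. It has a left adjoint, which places a sheaf in position $\beta$ and initial objects everywhere else. Since $\pi_\beta F_0=j$ is a cosheaf, Lemma 1.4 gives $\pi_\beta K'\simeq j$ for *every* $\beta$.

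As $S$ is small, there is a $\beta$ such that $u_\beta$ is an equivalence in $K'(s)$ for all $s$. For this $\beta$ we get $\Psi G\simeq\pi_\beta K'\simeq j$ on $S$. Both $\Psi G$ and $\mathrm{id}_D$ are cocontinuous, so $\Psi G\simeq\mathrm{id}_D$.

*(d) implies (a).* We verify the hypothesis of Lemma 1.5. Choose a regular $\kappa$ such that $D$ is $\kappa$-presentable and $j(S)$ lies in the small category $A$ of $\kappa$-compact objects. A cosheaf is then the same as a functor $A\to\mathcal C$ which preserves $\kappa$-small colimits. Replacing $F$ by its right Kan extension along $j$, we may regard $F$ and maps to $F$ as defined on $A$.

Write $G_\beta\colon A\to P$ for the $\beta$th term of $G$. For a cosheaf $H$ put
$$H_\beta=G_\beta\otimes Hj=HLG_\beta .$$
These functors form a chain over $H$. For even $\beta$ we have $H_\beta=\mathrm{colim}_{\gamma<\beta}H_\gamma$. Moreover $H_\beta\simeq H$ beyond an ordinal which does not depend on $H$.

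We shall construct a chain of cosheaves $K_\beta$ over $F$ such that every map $H\to F$ from a cosheaf yields compatible maps $H_\beta\to K_\beta$ over $F$. For large $\beta$, the map $K_\beta\to F$ is then the one required by Lemma 1.5.

At even $\beta$, take the colimit of the earlier $K_\gamma$. At odd $\beta$, consider for $c\colon S\to\mathcal C$ the space of commutative squares
$$\begin{array}{ccc}G_{\beta-1}\otimes c&\longrightarrow&K_{\beta-1}\\ \downarrow&&\downarrow\\ G_\beta\otimes c&\longrightarrow&F.\end{array}$$
This is a representable functor of $c$, because each functor $c\mapsto G_\gamma\otimes c$ has a right adjoint, given by an end over $A$. Let $c$ be the representing object, and define $K_\beta$ to be the pushout of $G_\beta\otimes c\leftarrow G_{\beta-1}\otimes c\to K_{\beta-1}$.

If $U=\mathrm{colim}\,U_i$ is a $\kappa$-small colimit in $A$, then (2.2.1) identifies $K_\beta(U)$ with the pushout of
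$$\mathrm{colim}_i\,G_\beta(U_i)\otimes c\longleftarrow\mathrm{colim}_i\,G_{\beta-1}(U_i)\otimes c\longrightarrow K_{\beta-1}(U).$$
Since $K_{\beta-1}$ is a cosheaf, this pushout is $\mathrm{colim}\,K_\beta(U_i)$. So $K_\beta$ is a cosheaf.

Finally, the maps $H_{\beta-1}\to K_{\beta-1}$ and $H_\beta\to F$ form a square of the above kind for $Hj$. It is classified by a map $Hj\to c$. The composite $H_\beta\to G_\beta\otimes c\to K_\beta$ is the required extension. $\square$

## §4 Finest Covers

Let $S$ be a site with topos $\mathcal X$. A *cover* of an object $U$ of $\mathcal X$ is a small jointly epimorphic family $U_i\to U$.

**Definition 4.1.** A map $V\to U$ is *prime* if it factors through some member of every cover of $U$. A *finest cover* of $U$ is a cover by prime maps.

**Theorem 4.2.** *The following are equivalent.*

(a) *For every bicomplete $\infty$-category $\mathcal C$, the hypersheaves form a reflective subcategory of $\mathrm{Fun}(S^{op},\mathcal C)$.*

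(b) *For every bicomplete ordinary category $\mathcal C$, the category of $\mathcal C$-valued sheaves on $S$ is cocomplete.*

(c) *Every object of $\mathcal X$ has a finest cover.*

We need one lemma before the proof. It uses the setting of 1.3(b), and $h_U$ denotes a representable presheaf.

**Lemma 4.3.** *Suppose that every object of $S$ has a smallest covering sieve. Then $L$ has a left adjoint $\ell$. For every bicomplete $\mathcal C$, hypersheafification exists, and $(aF)(U)$ is the limit of $F$ weighted by $\ell Lh_U$. In particular, the endofunctor $a$ preserves limits.*

*Proof:* The functor $L$ inverts a map exactly when the map and all its iterated diagonals are local epimorphisms; see [HTT, 6.5.1.18]. A map $B'\to B$ is a local epimorphism exactly when each element of each $\pi_0B(U)$ lifts along every arrow of the smallest covering sieve of $U$. This condition is stable under products.

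Hence the maps inverted by $L$ are stable under products. Applying this to the units $B_i\to LB_i$ shows that $L$ preserves products. It is also left exact, so it preserves all small limits and has a left adjoint $\ell$.

Both $\ell$ and $L$ are cocontinuous. Therefore precomposition with $\ell$ is right adjoint to precomposition with $L$ on categories of cocontinuous functors. Thus $U\mapsto\ell Lh_U\otimes F$ is a cosheafification of $F$. Now dualize. $\square$

*Proof* (of Theorem 4.2): Clearly (a) implies (b).

Assume (b). Theorem 3.3, with $\mathcal V$ the category of sets, gives a cocontinuous $G\colon\mathcal X\to\mathcal E$ with $\Psi G\cong\mathrm{id}$. Fix $U$, and let $I\subset U$ be the subsheaf generated by the prime maps $js\to U$, for $s$ in $S$. We claim that each $G(U)_\beta\to U$ factors through $I$.

At even $\beta$ this follows by induction, because $I$ is a sheaf. Let $\beta$ be odd, and let $\sigma\in G(U)_\beta(s)$ be an element which does not come from $G(U)_{\beta-1}$. For any cover, $U$ is the colimit of the diagram formed by the $U_i$ and the $U_i\times_UU_k$. By (2.2.1), $\sigma$ comes from some $G(U_i)_\beta$, so its image $js\to U$ factors through $U_i$. As the cover was arbitrary, this image is prime. This proves the claim.

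For large $\beta$ we have $G(U)_\beta=U$. Hence $I=U$, which is (c).

Assume (c). Let $S'$ be the full subcategory of $\mathcal X$ on the objects $js$, with the jointly epimorphic sieves as its covering sieves. Its topos is again $\mathcal X$ [SGA4, IV.1.2.1]. The prime maps in $S'$ with a given target form a covering sieve, and it is contained in every other one. So Lemma 4.3 applies to $S'$.

The sites $S$ and $S'$ have the same hypersheaves. Left Kan extension from $S^{op}$ to $S'^{op}$, followed by hypersheafification on $S'$, is the reflection required in (a). $\square$

**Remark 4.4.** If $S$ is subcanonical then $S\simeq S'$. In that case (c) says that every object of $S$ has a smallest covering sieve.

**Examples 4.5.** (a) The trivial topology satisfies 4.2(c). So does the real line with the open sets $(-\infty,t)$: the sets $(-\infty,t')$ with $t'<t$ form a finest cover of $(-\infty,t)$.

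(b) Let $X$ be a space. An open set containing distinct closed points $x,y$ is not prime in $X$, as the cover $\{X-x,\,X-y\}$ shows. A finest cover can always be refined by open sets. So 4.2(c) fails for every non-discrete $T_1$ space, and for $\mathrm{Spec}\,\mathbb Z$.

(c) The étale site of a field satisfies 4.2(c) exactly when the absolute Galois group is finite. Indeed, an orbit in a finest cover of the point must map to every finite orbit.

## §5 The Local Structure

A *Thomason model category* [W, 3.1] has initial and terminal objects, and subcategories of cofibrations, fibrations and weak equivalences containing all isomorphisms. The other axioms are as follows.

* (TM1) Cofibrations have pushouts along all maps, and these are cofibrations. In such a pushout, the pushout of either map is a weak equivalence if that map is. The dual holds for fibrations.
* (TM2), (TM3) Weak equivalences satisfy two-out-of-three and are closed under retracts.
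* (TM4) Quillen's lifting axiom holds.
* (TM5) Every map factors functorially as a cofibration followed by a weak equivalence, and as a weak equivalence followed by a fibration.

Call $\mathcal M$ *admissible* if it is a bicomplete proper simplicial model category with functorial factorizations. We do not assume cofibrant generation. The localization $\mathcal C$ of $\mathcal M$ at its weak equivalences is a bicomplete $\infty$-category [Cis, Ch. 7].

By [W, 7.2], $\mathcal M^{S^{op}}$ has a *global* Thomason model structure. Its cofibrations and weak equivalences are pointwise. Its fibrations are the pointwise fibrations with the right lifting property for pointwise trivial cofibrations.

**Definition 5.1.** A map in $\mathcal M^{S^{op}}$ is a *local equivalence* if, in $\mathrm{Fun}(S^{op},\mathcal C)$, it induces an equivalence on mapping spaces into every hypersheaf. A *local structure* is a Thomason model structure on $\mathcal M^{S^{op}}$ such that the cofibrations are pointwise, the weak equivalences are the local equivalences, and the fibrant objects are hypersheaves.

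**Theorem 5.2.** *Let $S$ be a subcanonical site. A local structure exists for every admissible $\mathcal M$ if and only if every object of $S$ has a smallest covering sieve.*

*Proof:* Any bicomplete ordinary category is admissible, with the discrete enrichment, the isomorphisms as weak equivalences, and all maps as cofibrations and fibrations. In a local structure, factoring $F\to *$ then produces a sheafification of $F$. So the condition is necessary, by 4.2 and 4.4.

For the converse, we realize the functor $a$ of Lemma 4.3 by a homotopy end and adapt the localization argument of Bousfield and Friedlander [BF]. By [HTT, 4.2.4.4], the transformation $\ell Lh_U\to h_U$ is represented by a strictly natural map $W(U)\to h_U$ of projectively cofibrant simplicial presheaves. Let $R$ be pointwise fibrant replacement, and set
$$QF(U)=\int_{V\in S}\mathrm{Map}\bigl(W(U)(V),\,RF(V)\bigr).$$
The weight is cofibrant and $RF$ is pointwise fibrant, so by Quillen's axiom (SM7) this end computes the weighted homotopy limit. Hence the natural map $F\to RF\to QF$ represents hypersheafification. In particular, $f$ is a local equivalence exactly when $Qf$ is a pointwise weak equivalence.

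Call a global fibration $X\to Y$ a *local fibration* if the square formed by $X\to Y$ and $QX\to QY$ is pointwise homotopy cartesian. Local fibrations form a subcategory containing the isomorphisms, and locally fibrant objects are hypersheaves. Axioms (TM2) and (TM3) are clear.

Since $\mathcal M$ is proper, pushouts along cofibrations and pullbacks along fibrations are homotopy pushouts and homotopy pullbacks. Local equivalences are stable under homotopy pushout, by their definition. Since $a$ preserves pullbacks, local equivalences and local fibrations are stable under the pullbacks in (TM1). So (TM1) holds.

The first factorization in (TM5) is the global one. For the second, given $f\colon X\to Y$, factor $Qf$ globally as $QX\xrightarrow{\sim}Z\twoheadrightarrow QY$, and put $X'=Y\times_{QY}Z$. The map $Z\to QY$ is a global fibration between hypersheaves, hence a local fibration. Therefore so is $X'\to Y$. Both $X'\to Z$ and $X\to Z$ are local equivalences, so $X\to X'$ is one.

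It remains to check (TM4). A local fibration which is a local equivalence is a pointwise weak equivalence, so one half follows from the global structure. For the other half, consider a lifting problem from a cofibration $i\colon A\to B$ which is a local equivalence to a local fibration $f\colon X\to Y$. Form $Z$ and $X'$ as above. In this case $X\to X'$ is a pointwise weak equivalence.

Factor $QA\to QB\times_{QY}Z$ globally as a weak equivalence $QA\to Z'$ followed by a fibration. Then $Z'\to QB$ is a global trivial fibration, because $Qi$ is a pointwise weak equivalence. So $B\to QB$ lifts to $Z'$, compatibly with $A\to QA\to Z'$. Projecting to $Z$, we obtain a map $B\to X'$ over $Y$ which extends $A\to X\to X'$.

Now factor $X\sqcup_AB\to X'$ as a cofibration into an object $X''$, followed by a pointwise weak equivalence. Then $X\to X''$ is a pointwise trivial cofibration. As $f$ is a global fibration, there is a retraction $X''\to X$ over $Y$. The composite $B\to X''\to X$ solves the lifting problem. $\square$

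## §6 Stable Coefficients

In this section $\mathcal V$ is spectra. Thus $D$ is an arbitrary presentable stable $\infty$-category.

**Definition 6.1.** A cocontinuous endofunctor of $D$ has *rank one* if it is of the form $z\mapsto\varphi(z)\otimes d$, with $d\in D$ and $\varphi\colon D\to\mathrm{Sp}$ cocontinuous. Let $\mathcal R(D)$ be the smallest full stable subcategory of $\mathrm{Fun}^L(D,D)$ which is closed under colimits and contains the functors of rank one.

**Lemma 6.2.** *If $u\colon D\to D'$ and $v\colon D'\to D$ are cocontinuous, then $w\mapsto vwu$ sends $\mathcal R(D')$ into $\mathcal R(D)$. If $D'$ is dualizable, for instance compactly generated, then $vu\in\mathcal R(D)$.*

*Proof:* The functor $w\mapsto vwu$ preserves colimits and functors of rank one. If $D'$ is dualizable, then $\mathrm{Fun}^L(D',D')\simeq D'^{\vee}\otimes D'$ is generated by pure tensors. So $\mathrm{id}\in\mathcal R(D')$. $\square$

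**Theorem 6.3.** *The following are equivalent.*

(a) *Sheafification exists with values in every bicomplete stable $\infty$-category.*

(b) *$\mathrm{Sh}(\mathcal C)$ is cocomplete for every bicomplete stable $\infty$-category $\mathcal C$.*

(c) *The identity functor of $D$ belongs to $\mathcal R(D)$.*

*Proof:* By Theorem 3.3, (a) and (b) are equivalent, and they provide a cocontinuous section $G$ of $\Psi$. Put $w_\beta=LG(-)_\beta$. This is a cocontinuous endofunctor of $D$, by Proposition 2.2.

For even $\beta$, it is the colimit of the earlier $w_\gamma$. For odd $\beta$, the square (2.2.1) shows that
$$x\longmapsto\mathrm{cofib}(x_{\beta-1}\to x_\beta)$$
is a cocontinuous functor $\mathcal E\to P$. So the cofiber of $w_{\beta-1}\to w_\beta$ factors through the compactly generated category $P$, and it lies in $\mathcal R(D)$ by Lemma 6.2. By induction every $w_\beta$ lies in $\mathcal R(D)$. For large $\beta$ the map $w_\beta\to\mathrm{id}$ is an equivalence on $j(S)$, hence on $D$. This proves (c).

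Conversely, assume (c) and fix $\mathcal C$. Let $\mathcal W$ be the class of $w\in\mathrm{Fun}^L(D,D)$ with the following property: for every $F\colon S\to\mathcal C$ there is a map $K\to F$ from a cosheaf, through which every map $Hw\to F$ factors, for every cosheaf $H$. By Lemma 1.5 it suffices to show that $\mathcal R(D)\subset\mathcal W$.

If $w=\varphi\otimes d$, then $Hw=\varphi\otimes H(d)$. The functor $c\mapsto\varphi\otimes c$ from $\mathcal C$ to $\mathrm{Fun}(S,\mathcal C)$ has a right adjoint $\hom(\varphi,-)$, given by an end over $S$. We may take $K=\varphi\otimes\hom(\varphi,F)$. So $\mathcal W$ contains the functors of rank one. It is clearly closed under shifts and small sums.

Let $w'\to w\to w''$ be a cofiber sequence with $w',w''\in\mathcal W$. Choose $K'\to F$ for $w'$, and let $F''$ be its cofiber. Choose $K''\to F''$ for $w''$, and set
$$K=K''\times_{F''}F.$$
This is an extension of $K''$ by $K'$, so it is a cosheaf.

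Given $Hw\to F$, its restriction to $Hw'$ factors through $K'$. Hence the composite $Hw\to F''$ factors through $Hw''$, and then through $K''$. It follows that $Hw\to F$ lifts to $K$. Thus $\mathcal W$ is closed under extensions, and it contains $\mathcal R(D)$. $\square$

**Example 6.4.** If the sheaf condition is given by finite limits, then $D$ is compactly generated and 6.3(c) holds. This applies to the Zariski and Nisnevich topologies on a noetherian scheme. Comparing with 4.5(b), we see that $\mathrm{Spec}\,\mathbb Z$ allows all stable coefficients but not all ordinary ones.

## §7 Topological Spaces

Write $D(X)$ for the category of sheaves of spectra on a space $X$, with descent for open covers. For $U$ open, let $\mathbb S_U$ be the constant sheaf on $U$ with value the sphere spectrum, extended by zero. We use the following standard facts; see [HTT, 7.3] and [V].

* If $i\colon Z\to X$ is closed, then $i_*$ is cocontinuous, $i^*i_*\simeq\mathrm{id}$, and $i_*i^*$ is the cofiber of $\mathbb S_{X-Z}\otimes(-)\to\mathrm{id}$.
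* If $Y$ is locally compact Hausdorff, then $D(Y)$ is dualizable and $D(Y)\otimes D(Y)\simeq D(Y\times Y)$.

**Definition 7.1** [Te]. A space is *C-scattered* if every nonempty closed subspace $Z$ has a point with a compact neighborhood in $Z$.

**Theorem 7.2.** *Let $X$ be a Tychonoff space. Sheafification on $X$ exists with values in every bicomplete stable $\infty$-category if and only if $X$ is C-scattered.*

The main point is the following lemma.

**Lemma 7.3.** *Let $X$ be a nonempty Tychonoff space in which no point has a compact neighborhood. Then $\mathrm{id}\notin\mathcal R(D(X))$.*

*Proof:* Let $e\colon X\to K$ be a dense embedding in a compact Hausdorff space. Then $K-X$ is dense in $K$, since an open subset of $K$ contained in $X$ is locally compact.

Let $\Delta\subset K\times K$ be the diagonal, and let
$$\delta=\mathrm{cofib}\bigl(\mathbb S_{K\times K-\Delta}\to\mathbb S_{K\times K}\bigr)\in D(K)\otimes D(K).$$
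Writing $m\colon D(X)\otimes D(X)\to D(X)$ for the tensor product of sheaves, define
$$\Lambda\colon\mathrm{Fun}^L(D(X),D(X))\to D(X),\qquad\Lambda(w)=m\bigl((we^*\otimes e^*)\,\delta\bigr).$$
This functor is cocontinuous. Since $\delta$ restricts to the constant sheaf on the diagonal, $\Lambda(\mathrm{id})\simeq\mathbb S_X$.

Suppose that $w=\varphi\otimes d$ has rank one. Then
$$\Lambda(w)\simeq d\otimes e^*M,\qquad\text{where }M=(\varphi e^*\otimes\mathrm{id})\,\delta\in D(K).$$
The restriction of $\delta$ to $K\times\{z\}$ is the cofiber of $\mathbb S_{K-z}\to\mathbb S_K$. So the stalk $M_z$ is the value of $\varphi e^*$ on this cofiber, and it vanishes if $z\notin X$.

As $K-X$ is dense, every section of a homotopy sheaf $\pi_nM$ over an open set $O$ vanishes on a dense open subset $O'\subset O$. As $X$ is dense in $K$, the set $O'\cap X$ is dense in $O\cap X$.

Let $\mathcal B$ be the category of hypersheaves of spectra on the locale of regular open subsets of $X$, and let $b^*\colon D(X)\to\mathcal B$ be the inverse image. It is cocontinuous and symmetric monoidal, it commutes with homotopy sheaves, and it inverts inclusions of dense open subsets. By the preceding paragraph, $b^*e^*M$ has zero homotopy sheaves, so it is zero.

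Hence $b^*\Lambda$ vanishes on $\mathcal R(D(X))$. But $b^*\Lambda(\mathrm{id})$ is the unit of $\mathcal B$, which is nonzero because $X$ is nonempty. $\square$

*Proof* (of Theorem 7.2): By Theorem 6.3, we must decide when $\mathrm{id}\in\mathcal R(D(X))$.

If this holds and $i\colon Z\to X$ is closed, then $\mathrm{id}\simeq i^*i_*$ lies in $\mathcal R(D(Z))$ by Lemma 6.2. By Lemma 7.3, either $Z$ is empty or it has a point with a compact neighborhood. So $X$ is C-scattered.

Conversely, suppose that $X$ is C-scattered. Define open sets $U_\beta$ by starting from $U_0=\emptyset$ and taking unions at limit ordinals. At successors put $U_{\beta+1}=U_\beta\cup Y_\beta$, where $Y_\beta$ is the set of points of $X-U_\beta$ which have a compact neighborhood in $X-U_\beta$. Each $Y_\beta$ is locally compact and closed in $U_{\beta+1}$, and $U_\beta=X$ for large $\beta$.

The functors $w_\beta=\mathbb S_{U_\beta}\otimes(-)$ form a chain from $0$ to $\mathrm{id}$ which is continuous at limit ordinals. The cofiber of $w_\beta\to w_{\beta+1}$ is restriction to $Y_\beta$ followed by extension by zero. It factors through the dualizable category $D(Y_\beta)$, so it lies in $\mathcal R(D(X))$ by Lemma 6.2. By induction, so does the identity. $\square$

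**Examples 7.4.** Locally compact Hausdorff spaces are C-scattered, and for them we recover Volpe's theorem. Every finite-dimensional CW complex is also C-scattered, whether or not it is locally finite: a nonempty closed subset is locally compact along any open cell of maximal dimension which it meets.

On the other hand, no point has a compact neighborhood in $\mathbb Q$, in an infinite-dimensional Banach space, or in $\mathbb{CP}^\infty$. For each of these spaces, $\mathcal T'^{\,op}$ is a bicomplete stable $\infty$-category in which some sequence of sheaves has no colimit among sheaves.
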